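# Real spectrum and Weyl laws for the dissipative acoustic operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the wave equation outside an obstacle with the boundary condition $\partial_\nu u=\gamma u_t$, where $\gamma\ge0$ is any bounded measurable function. For every convex obstacle in dimension 2 or 3, we prove that all eigenvalues of the generator are real and semisimple. They obey an exact variational counting formula and a Weyl law, and they exist if and only if $\gamma>1$ on a set of positive measure. Moreover, no nonzero solution vanishes in finite time. The proof rests on an exact sum-of-squares formula for the exterior Dirichlet-to-Neumann map of a convex surface. We show that the resulting inequality is false in high dimensions. For arbitrary Lipschitz obstacles in dimension at least 3, we prove the Weyl law in every closed subsector of the left half-plane.

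## 1. Introduction

Let $K\subset\mathbb R^d$, $d\ge2$, be the closure of a nonempty bounded Lipschitz open set, with connected complement $\Omega$. Let $\Gamma=\partial K$, let $\nu$ be the unit normal pointing into $\Omega$, and let $0\le\gamma\in L^\infty(\Gamma)$. The problem
$$u_{tt}=\Delta u\ \text{ in }\Omega,\qquad \partial_\nu u=\gamma u_t\ \text{ on }\Gamma$$
defines a semigroup $V(t)=e^{tG}$ on $H^1(\Omega)\times L^2(\Omega)$. Here $G(f_1,f_2)=(f_2,\Delta f_1)$, with domain given by $f_1,f_2\in H^1$, $\Delta f_1\in L^2$ and $\partial_\nu f_1=\gamma f_2$ weakly.

"Eigenvalue" means an eigenvalue of $G$ in $\operatorname{Re}\lambda<0$, counted with algebraic multiplicity. Eigenvalues give solutions whose total energy decays exponentially, and they are tied to the zeros of the scattering matrix [LP]. A nonzero solution with $V(T)f=0$ for some $T$ is called *disappearing*. Put
$$W=\frac{\omega_{d-1}}{(2\pi)^{d-1}}\int_\Gamma(\gamma^2-1)_+^{(d-1)/2}\,dS,$$
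where $\omega_{d-1}$ is the volume of the unit ball of $\mathbb R^{d-1}$.

### Previous results

The following results assume that $\Gamma$ and $\gamma$ are smooth.

* Majda [M2] and Petkov [P1] found eigenvalue-free regions when $\max\gamma<1$ or $\min\gamma>1$. If $K$ is strictly convex and $\min\gamma>1$, the large eigenvalues satisfy $\operatorname{Im}\lambda=O(|\lambda|^{-\infty})$. Exact reality was proved for the ball in $\mathbb R^3$ with constant $\gamma$ [P1].
* For $\min\gamma>1$, Petkov [P2] proved that the eigenvalues in a thin neighbourhood of the negative axis have counting function $Wr^{d-1}+O(r^{d-2})$.
* Petkov [P3] conjectured that there are no eigenvalues if $K$ is strictly convex and $0<\gamma<1$. His 2026 preprint [P4] presents a proof for odd $d\ge3$. We do not use it.
* Majda [M1] excluded disappearing solutions when $\gamma<1$, and when $\Gamma$ and $\gamma$ are analytic and $\gamma$ never equals 1.

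Apart from the ball with $\gamma\equiv1$, these results do not allow $\gamma$ to take the value 1.

### New results

**Theorem 1.** *Let $d\in\{2,3\}$, let $K$ be any convex body, and let $0\le\gamma\in L^\infty(\Gamma)$.*

*(a) Every eigenvalue is real and semisimple.*

*(b) For every $r>0$, the number of eigenvalues with $|\lambda|<r$ equals the negative index $\iota(r)$ of the form*
$$\int_\Omega\big(|\nabla u|^2+r^2|u|^2\big)-r\int_\Gamma\gamma|u|^2,\qquad u\in H^1(\Omega).$$

*(c) This number is $Wr^{d-1}+o(r^{d-1})$. There are no eigenvalues if $\gamma\le1$ almost everywhere, and infinitely many otherwise.*

*(d) There are no disappearing solutions.*

*(e) If $d=3$ and $\Gamma$ is smooth with principal curvatures at least $\kappa_0$, every eigenvalue satisfies $(\|\gamma\|_\infty-1)|\lambda|\ge\kappa_0$.*

Equality in (e) is attained for a ball with constant $\gamma>1$. For smooth convex $K$ and smooth $\gamma>1$, part (a) and [P2] give the remainder $O(r^{d-2})$ for the count of all eigenvalues.

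Theorem 1 comes from an inequality that does not involve $\gamma$. For $\operatorname{Re}k>0$ and $f\in H^{1/2}(\Gamma)$, let $u\in H^1(\Omega)$ solve $\Delta u=k^2u$, $u|_\Gamma=f$. Set $N(k)f=-\partial_\nu u$. With norms taken in $L^2(\Omega)$, Green's formula gives
$$\langle N(k)f,f\rangle=\|\nabla u\|^2+k^2\|u\|^2.\tag{1.1}$$
Define
$$Q_k(f)=\|\nabla u\|^2-|k|^2\|u\|^2.$$

**Theorem 2.** *Let $d\in\{2,3\}$ and let $K$ be a convex body. There is $c_K>0$ such that, for all $\operatorname{Re}k>0$ and all $f$,*
$$Q_k(f)\ge c_K\frac{|k|^2\operatorname{Re}k}{(1+|k|^2)^2}\|f\|_{H^{1/2}(\Gamma)}^2,\tag{1.2}$$
$$\operatorname{Re}\langle N(k)f,f\rangle\ge\operatorname{Re}k\int_\Gamma|f|^2.\tag{1.3}$$
*If $d=3$ and $\Gamma$ is smooth, with least principal curvature $\kappa_{\min}(x)$, then*
$$\operatorname{Re}\langle N(k)f,f\rangle\ge\int_\Gamma(\operatorname{Re}k+\kappa_{\min})|f|^2.\tag{1.4}$$

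By limiting absorption, (1.3) and (1.4) persist at $k=-i\omega$, $\omega>0$. Thus the real part of the outgoing Helmholtz Dirichlet-to-Neumann map has a sign at every frequency, for every convex body in dimension 2 or 3.

For balls this sign is a standard tool in scattering theory and numerical analysis, proved using Bessel functions; see Nédélec [N, §2.6] and Gräßle–Sauter [GrS]. For smooth strictly convex bodies in $\mathbb R^3$ and large $\operatorname{Re}k$, Ikawa obtained (1.3) with $\operatorname{Re}k-C$ in place of $\operatorname{Re}k$ (see [P4, §3.1]).

Without convexity we prove the following.

**Theorem 3.** *Let $d\ge3$, let $K$ be any Lipschitz obstacle as above, and let $0\le\gamma\in L^\infty(\Gamma)$. For every $0<\theta_0<\pi/2$,*
$$\#\{\lambda:\ |\lambda|<r,\ |\arg(-\lambda)|\le\theta_0\}=Wr^{d-1}+o(r^{d-1}).$$
*Only $o(r^{d-1})$ of these eigenvalues are non-real.*

Finally, some restriction on the dimension is necessary in Theorem 2, although the sign property holds for balls in all dimensions [GrS].

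**Theorem 4.** *For every sufficiently large $d$ there are a smooth strictly convex body in $\mathbb R^d$, a number $k$ with $\operatorname{Re}k>0$, and $f$ such that $\operatorname{Re}\langle N(k)f,f\rangle<0$. In particular, $Q_k(f)<0$.*

We do not decide whether Theorem 1(a) holds for $d\ge4$. We also do not count the eigenvalues near the imaginary axis for non-convex obstacles.

## 2. A sum-of-squares formula

In this section $K\subset\mathbb R^3$ is convex with smooth boundary and $\operatorname{Re}k>0$. We assume that $u$ is a Schwartz function on $\mathbb R^3$ and that $g=(k^2-\Delta)u$ is supported in the interior of $K$.

We attach to $u$ an infinite sequence of auxiliary fields on $\Gamma$. Such recursions are familiar for radiation conditions on spheres and planes [HH, HW]. The telescoping argument with raising and lowering operators is in the spirit of Guillemin–Kazhdan [GK]. The new point is that the recursion closes exactly on an arbitrary convex surface, with a nonnegative curvature term.

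Fix $x\in\Gamma$ and an oriented orthonormal tangent frame $e_1,e_2$ at $x$. Put $\mu=e_1+ie_2$. For a constant vector $a\in\mathbb C^3$ write $\partial_a=a\cdot\nabla$. With $\mu$ and $\nu$ frozen at $x$, define commuting translation-invariant operators
$$Rv(y)=\int_0^\infty e^{-kt}v(y+t\nu)\,dt,\qquad Z=R\,\partial_\mu .$$
Thus $R=(k-\partial_\nu)^{-1}$. Set
$$U_m(x)=(Z^mu)(x),\qquad m\ge0.$$
In a smooth local frame, $U_m$ is a smooth function on $\Gamma$. Replacing $\mu$ by $e^{i\phi}\mu$ multiplies $U_m$ by $e^{im\phi}$.

**Proposition 5.** *We have*
$$-\int_\Gamma\bar u\,\partial_\nu u=k\,\mathcal E+\bar k\,\mathcal O+\mathcal C,\tag{2.1}$$
*where*
$$\mathcal E=\int_\Gamma\Big(|U_0|^2+2\sum_{j\ge1}|U_{2j}|^2\Big),\qquad \mathcal O=2\int_\Gamma\sum_{j\ge0}|U_{2j+1}|^2,$$
$$\mathcal C=\sum_{m\ge0}\frac{m+1}2\int_\Gamma\Big(\kappa_1|U_m+U_{m+2}|^2+\kappa_2|U_m-U_{m+2}|^2\Big).$$
*The last integrand is evaluated at each point in a principal frame, with principal curvatures $\kappa_1,\kappa_2\ge0$. All the series converge.*

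**Proof.** *Step 1: decay in $m$.* Use coordinates $(y',y_3)$ centred at $x$ with axes $e_1,e_2,\nu$. By convexity, $g$ is supported in $\{y_3\le-\delta\}$, with $\delta>0$ independent of $x$.

Let $\rho=\sqrt{k^2+|\xi|^2}$ for $\xi\in\mathbb R^2$, so that $\operatorname{Re}\rho\ge c\langle\xi\rangle$. Constants in this step may depend on $k$ and $u$. Taking the Fourier transform in $y'$ gives, for $y_3>-\delta$,
$$u(y)=\int e^{iy'\cdot\xi-y_3\rho}a(\xi)\,d\xi,\qquad a(\xi)=\frac1{8\pi^2\rho}\int e^{s\rho}\hat g(\xi,s)\,ds.$$
Hence $|a(\xi)|\le Ce^{-c\langle\xi\rangle}$, uniformly in $x$.

In this half-space $Z$ multiplies $a$ by $z(\xi)=i(\xi_1+i\xi_2)/(k+\rho)$. The numbers $\rho$ and $k$ lie in the same closed quadrant, so $\operatorname{Re}(\rho\bar k)\ge\operatorname{Re}\rho\operatorname{Re}k$. Since $|\xi|^2=\rho^2-k^2$,
$$|z|^4=\frac{|\rho-k|^2}{|\rho+k|^2}=1-\frac{4\operatorname{Re}(\rho\bar k)}{|\rho+k|^2}\le1-\frac c{\langle\xi\rangle}.$$
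Therefore, uniformly on $\Gamma$,
$$|(Z^mu)(x)|+|(\nabla Z^mu)(x)|\le C\int\langle\xi\rangle e^{-cm/\langle\xi\rangle-c\langle\xi\rangle}d\xi\le Ce^{-c'\sqrt m}.\tag{2.2}$$

*Step 2: differentiating the frame.* Write $L\equiv L'$ if $L-L'$ is $k^2-\Delta$ times a polynomial in $R$ and the partial derivatives. In that case $(Lu)(x)=(L'u)(x)$, because the outward normal ray from $x$ misses $\operatorname{supp}g$. Since $\Delta=\partial_\mu\partial_{\bar\mu}+\partial_\nu^2$,
$$\partial_\mu=(k-\partial_\nu)Z,\qquad \partial_{\bar\mu}Z\equiv k+\partial_\nu.\tag{2.3}$$

Let $D_X$ denote differentiation along $\Gamma$ in the tangent direction $X$. Let $II(X,Y)=D_X\nu\cdot Y$, extended complex bilinearly. There is a real local one-form $\alpha$ such that
$$D_X\mu=i\alpha(X)\mu-II(X,\mu)\nu,\qquad D_X\nu=\tfrac12II(X,\bar\mu)\mu+\tfrac12II(X,\mu)\bar\mu .$$
As the frame moves, the operator $Z$ has derivative
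$$R\,\partial_{D_X\mu}+R^2\partial_{D_X\nu}\partial_\mu=i\alpha(X)Z+\tfrac12II(X,\bar\mu)Z^2+II(X,\mu)R\big(\tfrac12\partial_{\bar\mu}Z-\partial_\nu\big).$$
By (2.3), the last term is $\equiv\frac12II(X,\mu)$.

Put $\nabla_XU_m=D_XU_m-im\alpha(X)U_m$. The chain rule now gives
$$\nabla_XU_m=(\partial_XZ^mu)(x)+\frac m2\Big(II(X,\mu)U_{m-1}+II(X,\bar\mu)U_{m+1}\Big).\tag{2.4}$$
Here $U_{-1}=0$, and the formula extends linearly to complex $X$.

*Step 3: a closed system on $\Gamma$.* Let $h=II(\mu,\bar\mu)=\kappa_1+\kappa_2$ and $b=II(\mu,\mu)$. By (2.3) and (2.4),
$$\nabla_\mu U_{m-1}=kU_m-(\partial_\nu Z^mu)(x)+\tfrac{m-1}2(bU_{m-2}+hU_m)\qquad(m\ge1),$$
$$\nabla_{\bar\mu}U_{m+1}=kU_m+(\partial_\nu Z^mu)(x)+\tfrac{m+1}2(hU_m+\bar bU_{m+2})\qquad(m\ge0).$$
The second equation for $m=0$ reads
$$-\partial_\nu u+\nabla_{\bar\mu}U_1=\big(k+\tfrac h2\big)U_0+\tfrac12\bar bU_2.\tag{2.5}$$
For $m\ge1$, adding the two equations eliminates the normal derivative:
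$$\nabla_\mu U_{m-1}+\nabla_{\bar\mu}U_{m+1}=(2k+mh)U_m+\tfrac{m-1}2bU_{m-2}+\tfrac{m+1}2\bar bU_{m+2}.\tag{2.6}$$

*Step 4: summation.* For $m\ge1$ let $a_m=\int_\Gamma(\nabla_\mu U_{m-1})\overline{U_m}$. The integrand is independent of the frame, and $a_m\to0$ by (2.2) and (2.4).

The tangent field $U_{m+1}\overline{U_m}\,\bar\mu$ is also independent of the frame. Since $\operatorname{div}_\Gamma\bar\mu=-i\alpha(\bar\mu)$, its divergence is
$$(\nabla_{\bar\mu}U_{m+1})\overline{U_m}+U_{m+1}\overline{\nabla_\mu U_m}.$$
Hence $\int_\Gamma(\nabla_{\bar\mu}U_{m+1})\overline{U_m}=-\overline{a_{m+1}}$.

Let $a_0$ be the left side of (2.1). Multiply (2.5) by $\overline{U_0}$ and (2.6) by $\overline{U_m}$, and integrate. The $m$-th left side becomes $a_m-\overline{a_{m+1}}$. Add the equations with even $m$ to the complex conjugates of those with odd $m$. The left sides telescope to $a_0$.

On the right, the terms containing $k$ give $k\mathcal E+\bar k\mathcal O$. The remaining terms give
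$$\sum_{m\ge0}\frac{m+1}2\int_\Gamma\Big(h\big(|U_m|^2+|U_{m+2}|^2\big)+2\operatorname{Re}\big(\bar bU_{m+2}\overline{U_m}\big)\Big).$$
This integrand is independent of the frame. In a principal frame $b=\kappa_1-\kappa_2$, and the expression equals $\mathcal C$. ∎

**The planar case.** Proposition 5 also holds for $K\subset\mathbb R^2$, with $\kappa_2=0$. Regard $u$ as a function on $\mathbb R^3$ independent of the third variable, and work on the cylinder $\Gamma\times\mathbb R$ with $e_2$ vertical. In Step 1 use the Fourier transform in one variable. Steps 2 and 3 are unchanged. In Step 4 integrate over the closed curve $\Gamma$.

## 3. Proof of Theorem 2

We need a low-frequency bound, valid for every obstacle and every $d\ge2$.

**Lemma 6.** *For small $\epsilon>0$ and $u\in H^1(\Omega)$,*
$$\int_\Gamma|u|^2\le C\log(1/\epsilon)\big(\|\nabla u\|^2+\epsilon^2\|u\|^2\big).$$

**Proof.** Fix $r_0\ge1$ with $K\subset\{|x|<r_0\}$. For $s>r_0$, integration along rays and Cauchy–Schwarz give
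$$\|u(r_0\,\cdot)\|_{L^2(\mathbb S^{d-1})}^2\le2\|u(s\,\cdot)\|_{L^2(\mathbb S^{d-1})}^2+2(\log s)\|\nabla u\|^2.$$
Average over $1/\epsilon<s<2/\epsilon$. Then apply the Poincaré and trace inequalities on $\Omega\cap\{|x|<r_0\}$. ∎

Now let $K$ be a convex body in dimension 2 or 3, and let $u$ be the solution with boundary value $f$.

*Step 1: approximation.* Choose smooth convex bodies $K_j\to K$ containing $K$ in their interiors. If $K$ is smooth, take its outer parallel bodies.

Let $\chi_j$ be smooth, zero near $K$, and equal to 1 near the closure of $\Omega_j=\mathbb R^d\setminus K_j$. Then $(k^2-\Delta)(\chi_ju)\in C_c^\infty(\operatorname{int}K_j)$, so $\chi_ju$ is a Schwartz function. Proposition 5 gives
$$\int_{\Omega_j}\big(|\nabla u|^2+k^2|u|^2\big)=k\mathcal E_j+\bar k\mathcal O_j+\mathcal C_j.\tag{3.1}$$
Keeping only the terms with $m=0$, the real part is at least $\int_{\partial K_j}(\operatorname{Re}k+\min(\kappa_1,\kappa_2))|u|^2$.

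In polar coordinates about an interior point of $K$, the boundaries $\partial K_j$ are graphs converging uniformly to $\Gamma$. By convexity their gradients converge boundedly almost everywhere. Hence $\int_{\partial K_j}|u|^2\to\int_\Gamma|f|^2$. For parallel bodies of a smooth $K$, the curvatures converge uniformly as well. This proves (1.3) and (1.4).

If $k$ is not real, divide (3.1) by $k$ and take imaginary parts:
$$\int_{\Omega_j}\big(|\nabla u|^2-|k|^2|u|^2\big)=2(\operatorname{Re}k)\mathcal O_j+\mathcal C_j\ge0.$$
Thus $Q_k(f)\ge0$ for non-real $k$.

*Step 2: strict positivity.* Fix $f\ne0$. The function $F(k)=k^{-1}\langle N(k)f,f\rangle$ is holomorphic in $\operatorname{Re}k>0$, and (1.1) gives
$$\operatorname{Im}F(k)=-\frac{\operatorname{Im}k}{|k|^2}\,Q_k(f).\tag{3.2}$$
So $\eta(z)=-\operatorname{Im}F(\sqrt z)$ is a nonnegative harmonic function in the upper half-plane. By Lemma 6, $F(k)\to\infty$ as $k\downarrow0$. Hence $F$ is not constant, and $\eta>0$.

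Harnack's inequality gives $\eta(z)\ge\eta(i)\operatorname{Im}z/|z+i|^2$. With $k_0=e^{i\pi/4}$ we obtain $Q_{k_0}(f)>0$ and, for $\operatorname{Im}k>0$,
$$Q_k(f)\ge\frac{\sqrt2\,|k|^2\operatorname{Re}k}{(1+|k|^2)^2}\,Q_{k_0}(f).\tag{3.3}$$

*Step 3: coercivity at $k_0$.* The space of $H^1(\Omega)$ solutions of $\Delta u=k_0^2u$ embeds compactly in $L^2(\Omega)$. Indeed, if $\chi$ vanishes near $K$ and equals 1 near infinity, then
$$\chi u=-(k_0^2-\Delta)^{-1}[\Delta,\chi]u.$$
Thus $\|u\|$ is controlled by the $L^2$ norm on a bounded set, and Rellich's theorem applies.

On this space, $Q_{k_0}=\|u\|_{H^1}^2-2\|u\|^2$ is therefore a compact perturbation of the squared norm. Being strictly positive, it is coercive. So $Q_{k_0}(f)\ge c\|f\|_{H^{1/2}}^2$.

Now (3.3) gives (1.2) for $\operatorname{Im}k>0$. The remaining cases follow by complex conjugation and by continuity in $k$. ∎

## 4. Reduction to the boundary and trace asymptotics

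In this section $K$ is any Lipschitz obstacle, $d\ge2$, and $n=d-1$.

Let $A:H^1(\Omega)\to H^1(\Omega)^*$ be the operator of the form $\int\nabla u\cdot\nabla\bar v$. Let $\tau$ be the trace map and $B=\tau^*\gamma\tau$. For $\operatorname{Re}k>0$,
$$|\langle(A+k^2)u,u\rangle|\ge\cos(\arg k)\big(\|\nabla u\|^2+|k|^2\|u\|^2\big).\tag{4.1}$$
So $A+k^2$ is invertible, and $N(k)^{-1}=\tau(A+k^2)^{-1}\tau^*$. Put
$$P(k)=A+k^2-kB,\qquad T(k)=k\gamma^{1/2}N(k)^{-1}\gamma^{1/2}.$$
The operator $T(k)$ is compact on $L^2(\Gamma)$ and holomorphic in $k$, and $T(k)^*=T(\bar k)$.

The equation $(G+k)(u,w)=(f_1,f_2)$ is equivalent to
$$w=f_1-ku,\qquad P(k)u=kf_1-f_2-Bf_1.\tag{4.2}$$
Also $P(k)=(A+k^2)(1-XY)$ and $T(k)=YX$, where $Y=\gamma^{1/2}\tau$ and $X=k(A+k^2)^{-1}Y^*$. These reductions preserve Jordan chains of holomorphic operator families [GoS].

Consequently $-k$ is an eigenvalue exactly when $1-T(k)$ is not invertible. Its geometric multiplicity is $\dim\ker(1-T(k))$, and its algebraic multiplicity is that of $k$ as a characteristic value of $1-T$. For smooth data this is the trace formula of [P1].

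By (4.1) and Lemma 6,
$$\|T(k)\|\to0\quad\text{as }k\to0\text{ in any sector }|\arg k|\le\vartheta<\pi/2.\tag{4.3}$$
By the analytic Fredholm theorem, each bounded part of such a sector contains only finitely many characteristic values.

On $\Gamma\times\mathbb R^n$ put
$$d\mathfrak m=(2\pi)^{-n}dS(x)\,d\xi,\qquad t_\zeta(x,\xi)=\frac{\zeta\gamma(x)}{\sqrt{\zeta^2+|\xi|^2}}.$$
Fix the even integer $p=4n+2$.

**Lemma 7.** *If $m\ge p$, $|\zeta_j|=1$ and $|\arg\zeta_j|\le\vartheta<\pi/2$, then*
$$\lim_{r\to\infty}r^{-n}\operatorname{tr}\big(T(r\zeta_1)\cdots T(r\zeta_m)\big)=\int t_{\zeta_1}\cdots t_{\zeta_m}\,d\mathfrak m.$$
*For large $k$ in this sector, $\|T(k)\|\le C$, and the Schatten norm satisfies $\|T(k)\|_p^p\le C|k|^n$.*

**Proof.** We compare with the tangent half-space at almost every boundary point, as in Brown's treatment of the heat trace [B].

*Kernel bounds.* The Neumann heat kernel of $\Omega$ satisfies the Gaussian bound
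$$|e^{-zA}(x,y)|\le C|z|^{-d/2}e^{C|z|}e^{-c|x-y|^2/|z|},\qquad|\arg z|\le\vartheta;$$
see [D, Ch. 3] and [O, Chs. 6–7]. Integrate it against $e^{-k^2z}$ along $\arg z=-\arg k$. For large $r=|k|$, the kernel $\mathcal G_k$ of $(A+k^2)^{-1}$ then satisfies
$$|\mathcal G_k(x,y)|\le Cr^{d-2}\Theta(r|x-y|),\qquad\Theta(s)=s^{1/2-n}e^{-cs}.\tag{4.4}$$
Off the diagonal, $\mathcal G_k$ is continuous up to the boundary, by the De Giorgi–Nash estimate after flattening and even reflection. The kernel of $T(k)$ is $k\gamma(x)^{1/2}\mathcal G_k(x,y)\gamma(y)^{1/2}$, and is bounded by $Cr^n\Theta(r|x-y|)$.

For $1\le q\le1+\frac1{2n}$ we have
$$\sup_{x\in\Gamma}\int_\Gamma\Theta(r|x-y|)^q\,r^n\,dS(y)\le C.$$
Schur's test gives $\|T(k)\|\le C$. Young's inequality shows that a composition of at least $2n+1$ of the majorizing kernels is $O(r^n)$ pointwise.

A product of $m\ge p$ factors is therefore a product of two Hilbert–Schmidt operators. Its trace is the cyclic integral of the kernels over $(x_1,\dots,x_m)\in\Gamma^m$. The integral over $x_2,\dots,x_m$ is $O(r^n)$, uniformly in $x_1$. This gives the Schatten bound. It remains to find the limit of $r^{-n}$ times this inner integral for almost every $x_1$.

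*Blow-up.* In a chart write $\Omega=\{x_d>\phi(x')\}$. Let $x_1$ be a Lebesgue point of $\gamma$ and $\nabla\phi$ at which $\phi$ is differentiable. The part of the integral where some $x_j$ leaves the chart is exponentially small.

Dilate by $r$ about $x_1$. The graph functions converge locally uniformly to a linear function. Their gradients, and the rescaled $\gamma$, converge boundedly and locally in measure to constants.

After flattening, the rescaled kernels $r^{2-d}\mathcal G_{r\zeta}$ solve uniformly elliptic conormal problems in each variable. By (4.4) and the De Giorgi–Nash estimate, they are precompact for locally uniform convergence off the diagonal, up to the boundary.

Every limit is the Neumann Green function of $\zeta^2-\Delta$ in the tangent half-space. To see this, apply the kernels to a test function supported in the open half-space. The resulting solutions are bounded in $H^1$ by (4.1). Any local weak limit is an $H^1$ solution of the half-space Neumann problem, and that solution is unique.

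On the boundary of the half-space, this Green function is the convolution kernel with Fourier multiplier $(\zeta^2+|\xi|^2)^{-1/2}$. By (4.4) and dominated convergence, the normalized inner integral tends to
$$(2\pi)^{-n}\int\prod_jt_{\zeta_j}(x_1,\xi)\,d\xi.$$
Integrating in $x_1$ proves the lemma. ∎

We use the lemma as follows. Let $S_r$ be a fixed self-adjoint polynomial in $T(r\zeta)$ and $T(r\zeta)^*$, without constant term. Let $s_j(r)$ be its eigenvalues, and let $s$ be the same polynomial in $t_\zeta$ and $\overline{t_\zeta}$. Then
$$r^{-n}\sum_js_j(r)^p\,\delta_{s_j(r)}\ \longrightarrow\ s_*(s^p\mathfrak m)\quad\text{weakly},\tag{4.5}$$
because these positive measures have uniformly bounded supports and all their moments converge.

For real $k>0$, let $\sigma_1(k)\ge\sigma_2(k)\ge\dots\ge0$ be the eigenvalues of $T(k)$. They are continuous in $k$ and tend to 0 as $k\downarrow0$. The Birman–Schwinger principle gives $\iota(r)=\#\{j:\sigma_j(r)>1\}$.

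Since $\mathfrak m\{t_1>1\}=W$ and $\mathfrak m\{t_1=1\}=0$, (4.5) with $S_r=T(r)$ yields
$$\iota(r)=Wr^n+o(r^n).\tag{4.6}$$
For smooth domains and constant $\gamma$, Robin asymptotics of this kind appear in [KKR].

## 5. Proof of Theorem 1

**(a)** Let $(u,-ku)$ be an eigenvector with eigenvalue $-k$, and let $f=\tau u$. Then $f\ne0$ by (4.1), and $N(k)f=k\gamma f$. Hence $F(k)=\int_\Gamma\gamma|f|^2$ is real. By (3.2) and (1.2), $k$ is real.

Suppose this eigenvector lies in the range of $G+k$. By (4.2), $P(k)v=2ku-Bu$ for some $v$. Since $P(k)$ is symmetric and $P(k)u=0$, pairing with $u$ gives
$$0=2k\|u\|^2-\int_\Gamma\gamma|f|^2=-Q_k(f)/k.$$
This contradicts (1.2). So the eigenvalue is semisimple.

**(b)** For real $k$, (3.2) gives $F'(k)=-k^{-2}Q_k(f)$. By (1.2), whenever $0<k<k'$ there is $\delta\in(0,1)$ such that
$$N(k')/k'\le(1-\delta)N(k)/k$$
as forms on $H^{1/2}(\Gamma)$. Therefore $T(k')\ge(1-\delta)^{-1}T(k)$, and each $\sigma_j$ is strictly increasing wherever it is positive.

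Thus $\sigma_j$ takes the value 1 in $(0,r)$ exactly once if $\sigma_j(r)>1$, and never otherwise. Together with (a), this proves (b).

**(c)** The asymptotic formula follows from (b) and (4.6). If $\gamma>1$ on a set of positive measure, then $W>0$. If $\gamma\le1$ almost everywhere, then (1.3) gives $T(r)\le1$, so $\iota(r)=0$ for all $r$.

**(d)** We use the Phragmén–Lindelöf approach to backward uniqueness of [LRT]. Let $k=re^{\pm i\pi/4}$ with $r\ge1$. By (3.2) and (1.2),
$$|\langle(N(k)-k\gamma)f,f\rangle|\ge r\,|\operatorname{Im}F(k)|\ge cr^{-1}\|f\|_{H^{1/2}}^2.$$

Suppose $P(k)u=\ell$, and let $u_0=(A+k^2)^{-1}\ell$. Then $\|u_0\|_{H^1}\le C\|\ell\|$ by (4.1), and
$$(N(k)-k\gamma)\,\tau(u-u_0)=k\gamma\,\tau u_0.$$
Hence $\|\tau u\|_{H^{1/2}}\le Cr^2\|\ell\|$. Since $u=u_0+k(A+k^2)^{-1}Bu$, we get $\|u\|_{H^1}\le Cr^3\|\ell\|$. By (4.2), $(G+k)^{-1}$ is polynomially bounded on these two rays.

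Now suppose $V(t_0)\varphi=0$. The function
$$\Phi(k)=-\int_0^{t_0}e^{kt}V(t)\varphi\,dt$$
is entire, of exponential type, and satisfies $(G+k)\Phi(k)=\varphi$. It is bounded in $\operatorname{Re}k\le0$ and polynomially bounded on the two rays.

These rays cut the right half-plane into sectors of opening at most $\pi/2$. By the Phragmén–Lindelöf and Liouville theorems, $\Phi$ is a polynomial. It tends to 0 as $k\to-\infty$, so $\Phi=0$ and $\varphi=0$.

**(e)** For an eigenfunction, (1.4) gives $k\int_\Gamma\gamma|f|^2\ge(k+\kappa_0)\int_\Gamma|f|^2$. ∎

## 6. Proof of Theorem 3

The real eigenvalues give a lower bound. Carleman's formula will give a matching upper bound for all eigenvalues in a sector.

*Step 1: lower bound.* Let $\mathbf N_{\mathbb R}(r)$ count the eigenvalues in $(-r,0)$. Each $\sigma_j$ with $\sigma_j(r)>1$ takes the value 1 somewhere in $(0,r)$. Hence
$$\mathbf N_{\mathbb R}(r)\ge\iota(r)=Wr^n+o(r^n).\tag{6.1}$$

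*Step 2: a determinant.* Since $n\ge2$, we can choose $\beta$ with $1<\beta<\min(n,\pi/(2\theta_0))$. Put $\vartheta=\pi/(2\beta)$.

For $|\arg k|\le\vartheta$ and $|k|\ge r_1$, with $r_1$ large, let $D(k)=\det_p(1-T(k))$ be the regularized determinant. It is holomorphic, and its zeros $k_j$ are the negatives of the eigenvalues, with their multiplicities. By Lemma 7 and the standard bound for $\det_p$ [S, Ch. 9],
$$\log|D(k)|\le C|k|^n.\tag{6.2}$$

Let $e(t)=\log|1-t|+\operatorname{Re}\sum_{j=1}^{p-1}t^j/j$. We claim that
$$\limsup_{r\to\infty}r^{-n}\log|D(r\zeta)|\le v(\zeta):=\int e(t_\zeta)\,d\mathfrak m.\tag{6.3}$$
Both sides are homogeneous of degree $n$, so we may take $|\zeta|=1$.

Write $T=T(r\zeta)$ and $1-S_r=(1-T)^*(1-T)$. The product formula for regularized determinants [BCG] states that
$$2\log|{\det}_p(1-T)|=\log{\det}_p(1-S_r)+\operatorname{Re}\operatorname{tr}\Pi(T,T^*).$$
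Here $\Pi$ is a universal polynomial whose monomials all have degree at least $p$.

Lemma 7 applies to the last term. The first term on the right equals $\sum_je(s_j(r))$. The function $e(s)/s^p$ extends upper semicontinuously to $\mathbb R$, so (4.5) gives
$$\limsup r^{-n}\sum_je(s_j(r))\le\int e(s)\,d\mathfrak m.$$
For scalars, the same product formula reads $2e(t)=e(s)+\operatorname{Re}\Pi(t,\bar t)$. This proves (6.3).

The function $v$ is subharmonic in the right half-plane. It is finite for non-real $\zeta$, since then $|1-t_\zeta|\ge c|\xi|^2$ for bounded $\xi$, while $e(t_\zeta)=O(|\xi|^{-p})$ for large $\xi$.

For $\xi\ne0$, the function $\zeta\mapsto1-t_\zeta$ has a zero in the right half-plane only if $\gamma(x)>1$. That zero is simple and equals $|\xi|/\sqrt{\gamma(x)^2-1}$. Hence the Riesz measure $\Delta v/2\pi$ is $d(Ws^n)$ on the positive axis. Writing $v(se^{i\theta})=s^nv_0(\theta)$, we obtain
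$$v_0''+n^2v_0=2\pi nW\delta_0.\tag{6.4}$$

*Step 3: Carleman's formula.* In the sector $|\arg\zeta|\le\vartheta$ put
$$w(\zeta)=(|\zeta|^{-\beta}-|\zeta|^\beta)_+\cos(\beta\arg\zeta).$$
Define the positive functional
$$\mathcal B[\phi]=\frac\beta\pi\int_{-\vartheta}^{\vartheta}\phi(e^{i\theta})\cos\beta\theta\,d\theta+\frac\beta{2\pi}\sum_\pm\int_0^1\phi(se^{\pm i\vartheta})\,w(s)\,\frac{ds}s.$$
Let $v_r(\zeta)=r^{-n}\log|D(r\zeta)|$ for $|\zeta|\ge r_1/r$, and $v_r=0$ otherwise. Carleman's formula [T, §3.7], in the variable $k^\beta$, gives
$$r^{-n}\sum_jw(k_j/r)=\mathcal B[v_r]+O(r^{\beta-n}).$$

By (6.2), $v_r\le C|\zeta|^n$. This majorant has finite $\mathcal B$ because $\beta<n$. Fatou's lemma and (6.3) therefore give
$$\limsup_{r\to\infty}r^{-n}\sum_jw(k_j/r)\le\mathcal B[v]=\frac{2\beta nW}{n^2-\beta^2}=\int_0^1Ws^n|w'(s)|\,ds.\tag{6.5}$$
The value of $\mathcal B[v]$ follows by integrating (6.4) against $\cos\beta\theta$ over $(-\vartheta,\vartheta)$.

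*Step 4: comparison.* Put $\phi_r(s)=r^{-n}\mathbf N_{\mathbb R}(rs)$. Up to $o(1)$, the real zeros contribute $\int_0^1\phi_r|w'|\,ds$ to the normalized sum in (6.5). By (6.1) and dominated convergence,
$$\int_0^1(Ws^n-\phi_r)_+|w'|\,ds\to0.$$
So the real zeros already exhaust the upper bound (6.5).

It follows that the contribution of the non-real zeros tends to 0. Since $w\ge c>0$ on $\{0<|\zeta|\le\frac12,\ |\arg\zeta|\le\theta_0\}$, there are $o(r^n)$ non-real zeros with $|k_j|\le r/2$ and $|\arg k_j|\le\theta_0$.

It also follows that $\phi_r\to Ws^n$ in $L^1(|w'|ds)$. Each $\phi_r$ is monotone, so $\phi_r(\frac12)\to W2^{-n}$. Thus $\mathbf N_{\mathbb R}(r)=Wr^n+o(r^n)$. ∎

## 7. Proof of Theorem 4

We use tensor powers of a one-dimensional Schrödinger wave. Let $\psi$ solve $\psi_t=i\psi_{xx}$ for $x,t\ge0$, with $\psi(0,x)=0$ for $x\ge0$. Put
$$J(t)=-\partial_x|\psi|^2(t,0),\qquad M(t)=\int_0^\infty|\psi(t,x)|^2dx=2\operatorname{Im}\int_0^t(\bar\psi\psi_x)(t',0)\,dt'.$$

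*Step 1: a wave with a negative weighted flux.* The periodic solution
$$\psi_{\rm per}=L\big(e^{it-x}-\tfrac12e^{16it-4x}\big)$$
satisfies
$$-\partial_x|\psi_{\rm per}|^2(t,0)=L^2(4-5\cos15t)=:J_{\rm per},$$
$$\int_0^\infty|\psi_{\rm per}|^2dx=L^2\big(\tfrac{17}{32}-\tfrac15\cos15t\big)=:M_{\rm per}.$$
The function $J_{\rm per}$ is negative where $M_{\rm per}$ is smallest. Fix $L$ so large that $J_{\rm per}e^{-M_{\rm per}}$ has negative mean.

Let $w_0$ be a Schwartz function equal to $\psi_{\rm per}(0,\cdot)$ on $x\ge0$, and set $\psi=\psi_{\rm per}-e^{it\partial_x^2}w_0$. As $t\to\infty$, the subtracted wave and its $x$-derivative tend uniformly to 0, and its mass on $x>0$ tends to a constant $M_\infty$.

Hence $J=J_{\rm per}+o(1)$ and $M=M_{\rm per}+M_\infty+o(1)$. We can therefore fix a small $\epsilon>0$ such that
$$\int_0^\infty e^{-2\epsilon t}J(t)e^{-M(t)}dt<0.\tag{7.1}$$

*Step 2: approximation by free waves.* We claim that the Cauchy data $(\psi,\psi_x)|_{x=0}$ are a limit, in $L^2(e^{-2\epsilon t}dt)$, of the Cauchy data of free waves $e^{it\partial_x^2}\phi$ with $\phi\in C_c^\infty(-\infty,0)$.

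For $\operatorname{Re}s\ge\epsilon$, let $k=\sqrt{-is}$ with $\operatorname{Re}k>0$. The Laplace transform of $\psi$ in $t$ has the form $a(k)e^{-kx}$. The function $\psi(t,0)$ has bounded derivatives of all orders and vanishes to infinite order at $t=0$. So $a$ decays faster than any power of $k$.

The image of $\{\operatorname{Re}s\ge\epsilon\}\cup\{\infty\}$ under $s\mapsto(k+1)^{-1}$ is a closed Jordan domain. By Mergelyan's theorem, $(k+1)^6a(k)$ is a uniform limit of polynomials $q_j((k+1)^{-1})$.

A free wave with initial datum $\phi$ supported in $x\le0$ has coefficient
$$a_\phi(k)=\frac{-i}{2k}\int e^{kx}\phi(x)\,dx.$$
We can realize $a_\phi=(k+1)^{-6}q_j((k+1)^{-1})$ by taking $\phi$ to be a polynomial times $e^x1_{x<0}$. The polynomial vanishes to order at least four at 0.

Plancherel's theorem gives convergence of the Cauchy data. Each such $\phi$ is an $H^2(\mathbb R)$ limit of functions in $C_c^\infty(-\infty,0)$, and the $H^2$ norm controls the Cauchy data uniformly in $t$. This proves the claim.

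Adding a bump function supported far to the left increases $\|\phi\|^2$ by any prescribed amount, while changing the Cauchy data arbitrarily little in $L^2(e^{-2\epsilon t}dt)$. Hence there are $\phi_d\in C_c^\infty(-\infty,0)$ with $\|\phi_d\|^2=d$ whose free evolutions $\psi_d$ have Cauchy data converging to those of $\psi$ as $d\to\infty$.

The corresponding functions satisfy $J_d\to J$ in $L^1(e^{-2\epsilon t}dt)$, $M_d\to M$ pointwise, and $0\le M_d\le d$.

*Step 3: tensor powers.* The function $\Psi(t,x)=\prod_{j=1}^dd^{-1/2}\psi_d(t,x_j)$ solves $\Psi_t=i\Delta\Psi$ in $\mathbb R^d$, and
$$-\int_{(-\infty,0)^d}\Delta|\Psi|^2dx=J_d\Big(1-\frac{M_d}d\Big)^{d-1}.$$
By (7.1) and dominated convergence, the integral of this expression against $e^{-2\epsilon t}dt$ is negative for all large $d$. Fix such a $d$. The integral stays negative if the orthant is replaced by a large cube $K=[-\ell,0]^d$ containing $\operatorname{supp}\Psi(0,\cdot)$.

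By Plancherel's theorem, there is $s$ with $\operatorname{Re}s=\epsilon$ such that $u=\int_0^\infty e^{-st}\Psi\,dt\in H^2(\mathbb R^d)$ satisfies $-\int_K\Delta|u|^2<0$. Outside $K$ we have $\Delta u=k^2u$, with $k=\sqrt{-is}$. Thus
$$2\operatorname{Re}\int_{\mathbb R^d\setminus K}\big(|\nabla u|^2+k^2|u|^2\big)=-\int_K\Delta|u|^2<0.$$
The left side remains negative when $K$ is replaced by a sufficiently close smooth strictly convex body containing it. By (1.1), $Q_k(f)\le\operatorname{Re}\langle N(k)f,f\rangle<0$ for that body. ∎
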